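\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\FF}{{\mathbf{F}}}

\begin{document}

\title[A short proof of the genus bounds]
{A short proof of the genus bounds \\ for curves with fixed Frobenius eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Curve, Jacobian, Frobenius eigenvalue, genus, Blaschke product}
\subjclass[2020]{Primary 14G10; Secondary 11G20, 14G15}

\begin{abstract}
Elkies, Howe, and Ritzenthaler gave two explicit upper bounds for the
genus of a curve over $\FF_q$ whose nonnegative Frobenius angles belong
to a given set of size~$s$. Their two proofs are unrelated, and one of
them rests on a power sum theorem of Smyth. We obtain both bounds from
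one elementary lemma, using nothing about curves beyond Weil's theorem
and no results from the theory of power sums. The argument also improves
both bounds; for instance, it replaces $23\,s^2q^{2s}\log q$
with~$9\,s\,q^{2s}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Over a fixed finite field, the Jacobian of a curve of large genus must
have a simple isogeny factor of large dimension. This was deduced by
Serre~\cite[Cor.~2, p.~93]{serre} from work of Tsfasman and
Vl\u adu\c t~\cite{TV}, and was made explicit by Elkies, Howe, and
Ritzenthaler~\cite{EHR}. The purpose of this note is to give a simpler
proof of the main theorem of~\cite{EHR}.

Let $C$ be a curve of genus $g$ over $\FF_q$, and write the eigenvalues
of Frobenius on its Jacobian as $\sqrt{q}\,z_1,\ldots,\sqrt{q}\,z_{2g}$.
By Weil's theorem~\cite{weil}, the $z_j$ lie on the unit circle, they
form a multiset that is stable under complex conjugation, and
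\begin{equation}
\label{EQ:Weil}
\#C(\FF_{q^k}) = q^k + 1 - q^{k/2}\sum_{j=1}^{2g} z_j^k
\qquad\text{for all $k\ge1$.}
\end{equation}
Those arguments of the $z_j$ that lie in $[0,\pi]$ are the
\emph{nonnegative Frobenius angles} of~$C$.

\begin{theorem}[Elkies, Howe, and Ritzenthaler~{\cite[Thm.~1.1]{EHR}}]
\label{T:angles}
Given a finite subset $S$ of $[0,\pi]$, put $s=\#S$ and
\[
r = \#(S\cap\{\pi\}) + 2\!\sum_{\theta\in S\setminus\{0,\pi\}}
    \left\lceil\frac{\pi}{2\theta}\right\rceil,
\]
except that $r=1/2$ when $S=\{0\}$. Define
\[
B_1 = 23\,s^2q^{2s}\log q
\text{\quad and\quad}
B_2 = (\sqrt{q}+1)^{2r}\left(\frac{1+q^{-r}}{2}\right).
\]
If $S$ contains every nonnegative Frobenius angle of a genus-$g$ curve
$C$ over~$\FF_q$, then $g\le B_1$ and $g<B_2$.
\end{theorem}

\begin{remark}
\label{R:stronger}
We will prove somewhat more. Let $d$ be the number of distinct values
other than $1$ among the $z_j$. We show that if $d>0$ then
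\begin{align}
g &< 3(d+1)\,q^d \le 9\,s\,q^{2s}, \label{EQ:first}\\
g &< (\sqrt{q}+1)^{2d}\left(\frac{1+q^{-d}}{2}\right). \label{EQ:second}
\end{align}
Unlike $B_2$, the bound~\eqref{EQ:second} does not deteriorate when some
of the angles are small.
\end{remark}

The consequences of Theorem~\ref{T:angles} improve accordingly. Here is
one example, to be compared with the bound $510\,q^{8\sqrt{q}+3}\log q$
of~\cite[Cor.~1.5]{EHR}.

\begin{corollary}
\label{C:split}
A curve over $\FF_q$ whose Jacobian is $\FF_q$-isogenous to a product of
elliptic curves has genus less than $31\,q^{8\sqrt{q}+5/2}$.
\end{corollary}

In~\cite{EHR}, the bound $B_1$ is proved by an argument credited there
to Rudnick and Konyagin. It invokes a one-sided power sum inequality of
Smyth~\cite{smyth}, optimizes a parameter in that inequality, and treats
$s=1$ separately. The bound $B_2$ is proved by building a polynomial with
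nonnegative coefficients that vanishes at the $z_j$ different from~$1$.
The price of nonnegativity is a large degree, and this is the source of
the terms $\lceil\pi/(2\theta)\rceil$.

Our observation is that the coefficients need not be nonnegative. By
Lemma~\ref{L:key}, \emph{every} real power series that has constant term
$1$, converges on a large enough disk, and vanishes at these $z_j$ gives
a genus bound. The obvious polynomial gives $B_2$, and a Blaschke product
with the same zeros gives~$B_1$. The proofs are in
Section~\ref{S:proof}, and in Remark~\ref{R:sharp} we note that
\eqref{EQ:first} is within a factor $O(s)$ of the best possible bound in
terms of $s$ and~$q$.

\subsubsection*{Conventions and notation.}
Curves are smooth, projective, and geometrically irreducible. Logarithms
are natural, and $\re$ stands for the real part. Results of~\cite{EHR}
and~\cite{DE} are cited by their numbers in the arXiv versions.

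\subsubsection*{Acknowledgments.}
Several ingredients below are borrowed. Combining the
identities~\eqref{EQ:Weil} with nonnegative weights is Serre's explicit
formula method~\cite{serre83}. It was applied to genus bounds by Duursma
and Enjalbert~\cite[\S2.4]{DE} and in~\cite[Lemma~2.1]{EHR}, and the
possibility of using power series is noted in~\cite[Remark~2.3]{EHR}.
When the series $f$ of Lemma~\ref{L:key} has no negative coefficients,
our test function reduces to $(f-1)^2$, which is the one used
in~\cite{EHR}; the new step is the pair of extra terms that accommodate
negative coefficients. These terms were suggested by the classical
argument that bounds the number of pairwise obtuse vectors by pairing the
positive and negative parts of a linear relation. Estimating the
coefficients of a dilated Blaschke product by the Cauchy--Schwarz
inequality is the device used by Nikolski~\cite{nikolski} to prove
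Sch\"affer's bound~\cite{schaffer} on the norm of an inverse matrix. No
result from these papers is assumed in the proofs.

\section{Proof of Theorem~\ref{T:angles} and its corollary}
\label{S:proof}

Fix a curve $C$ of genus $g$ over $\FF_q$. Throughout this section we
write
\[
y=\sqrt{q},\qquad
Z=\{z_1,\ldots,z_{2g}\}\setminus\{1\},\qquad
d=\#Z,\qquad
P(x)=\prod_{z\in Z}(1-zx),
\]
where $Z$ is a set, without multiplicities. Since $Z$ is stable under
$z\mapsto\bar z=1/z$, the polynomial $P$ has real coefficients and
vanishes on~$Z$. Likewise, $\sum_j z_j^k$ is real and is unchanged when
$k$ is replaced by~$-k$. Point counts are nonnegative,
so~\eqref{EQ:Weil} gives
\begin{equation}
\label{EQ:traces}
\sum_{j=1}^{2g} z_j^k \le y^k+y^{-k}
\qquad\text{for every integer $k\ne0$.}
\end{equation}

\begin{lemma}
\label{L:key}
Suppose $Z$ is nonempty. Let $f(x)=\sum_{k\ge0}c_kx^k$ be a real power
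series with $c_0=1$ and radius of convergence greater than $y$, and put
$M(x)=\sum_{k\ge0}|c_k|x^k$. If $f$ vanishes on $Z$, then
\[
2g < M(y)^2+M(1/y)^2.
\]
\end{lemma}

\begin{proof}
Sort the nonconstant terms of $f$ by sign, so that
\[
f=1+U-V \text{\quad and\quad} M=1+U+V,
\]
where $U$ and $V$ have nonnegative coefficients, $U(0)=V(0)=0$, and no
power of $x$ occurs in both. Consider the Laurent series
\[
T(x)=U(x)^2+U(x)V(1/x)+3V(x)=\sum_k a_kx^k,
\]
which converges absolutely for $1/y\le|x|\le y$. All the $a_k$ are
nonnegative, and $a_0=0$ because no power of $x$ occurs in both $U$
and~$V$.

We claim that $\re T(z_j)\ge1$ for every $j$. For $z\in Z$, put $u=U(z)$.
Then $V(z)=1+u$ and $V(1/z)=1+\bar u$, so that
$T(z)=u(1+2\re u)+3(1+u)$ and
\[
\re T(z) = 1+2(1+\re u)^2\ge1.
\]
For the remaining point $1$, choose any $z\in Z$. We have
$U(1)+V(1)\ge|V(z)-U(z)|=1$, and so
\[
T(1)=U(1)\bigl(U(1)+V(1)\bigr)+3V(1)\ge U(1)+V(1)\ge1.
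\]

The claim and~\eqref{EQ:traces} give
\[
2g\le\re\sum_{j=1}^{2g}T(z_j)
   =\sum_{k\ne0}a_k\sum_{j=1}^{2g}z_j^k
   \le T(y)+T(1/y).
\]
In $T(y)+T(1/y)$, each of the mixed terms $U(y)V(1/y)$ and $U(1/y)V(y)$
is at most $U(y)V(y)$. The lemma follows, because at both $y$ and $1/y$
we have
\[
U^2+2UV+3V<U^2+2UV+(1+V)^2\le M^2. \qedhere
\]
\end{proof}

Now let $S$ be as in Theorem~\ref{T:angles}, and note that
\[
2B_2=(1+y)^{2r}+(1+1/y)^{2r}.
\]
The theorem is clear if $g=0$. If $g>0$ and $d=0$, then $0\in S$, so
$s\ge1$ and $r\ge1/2$. In this case~\eqref{EQ:traces} with $k=1$ reads
$2g\le y+1/y$, which implies both bounds. In the two parts of the proof
we may therefore assume that $d>0$.

\begin{proof}[Proof of Theorem~\textup{\ref{T:angles}},
              part \textup{1:} $g\le B_1$]
Put $\rho=y\sqrt{1+1/d}$. We apply Lemma~\ref{L:key} to
\[
f(x)=\frac{P(x)}{P(x/\rho^2)}=\prod_{z\in Z}\frac{1-zx}{1-zx/\rho^2},
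\]
whose poles have absolute value $\rho^2>\rho>y$. On the circle $|x|=\rho$
we have
\[
|1-zx/\rho^2|=|1-z/\bar x|=|x-\bar z|/\rho=|1-zx|/\rho,
\]
so $|f|=\rho^d$ there, and Parseval's identity gives
$\sum c_k^2\rho^{2k}=\rho^{2d}$. By the Cauchy--Schwarz inequality,
\[
M(y)^2\le\rho^{2d}\sum_{k\ge0}(y/\rho)^{2k}
      =q^d\,(1+1/d)^d\,(d+1)<3(d+1)\,q^d.
\]
The lemma shows that $g<M(y)^2$, and $d\le2s$, so we
obtain~\eqref{EQ:first}. Since $9<23\log2$, it follows that $g<B_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:angles}},
              part \textup{2:} $g<B_2$]
This time we take $f=P$. Then $|c_k|\le\binom{d}{k}$, so
$M(x)\le(1+x)^d$ for $x>0$, and Lemma~\ref{L:key} gives
\[
2g<(1+y)^{2d}+(1+1/y)^{2d}.
\]
This is~\eqref{EQ:second}. An angle in $S\setminus\{0,\pi\}$ contributes
at most $2$ to $d$ and at least $2$ to $r$, while the angle $\pi$, if it
lies in $S$, contributes at most $1$ to $d$ and exactly $1$ to~$r$. Hence
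$d\le r$, and $g<B_2$.
\end{proof}

\begin{remark}
\label{R:sharp}
As observed in~\cite[Remark~2.6]{EHR}, the Fermat curve of degree $q^s+1$
over $\FF_q$ has at most $s$ nonnegative Frobenius angles. Its genus is
$(q^{2s}-q^s)/2\ge q^{2s}/4$, so the bound $9\,s\,q^{2s}$ cannot be
lowered by more than a factor of~$36s$.
\end{remark}

It remains to deduce the corollary.

\begin{proof}[Proof of Corollary~\textup{\ref{C:split}}]
Each Frobenius eigenvalue of the curve is a root of $x^2-tx+q$ for some
integer $t$ with $|t|\le2\sqrt{q}$, so $d\le8\sqrt{q}+2$. If $d=0$ then
$g<\sqrt{q}$ by~\eqref{EQ:traces}. Otherwise we use~\eqref{EQ:first},
together with the estimate
\[
3(d+1)\le24\sqrt{q}+9<31\sqrt{q}. \qedhere
\]
\end{proof}

\end{document}
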